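# Classification of the nonnegative solutions of the heat equation with absorption outside a moving singular set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi and Yamamoto constructed two types of solution of $\partial_tu-\Delta u+u^p=0$ that are singular on a smoothly moving submanifold of codimension at least three. We classify all nonnegative solutions, for every $p>1$ and every closed polar singular set in space-time. They correspond bijectively to pairs consisting of a set and a measure. For moving $C^1$ submanifolds of codimension at least two, we show that every solution has a weak or a strong singularity at almost every point. We also settle the questions of Takahashi and Yamamoto on codimension two, on the measure driving a weak singularity, and on convergence of weak singularities to the strong one.

## 1. Introduction

Let $X=\mathbb R^n\times\mathbb R$, $H=\partial_t-\Delta$, $H^*=-\partial_t-\Delta$ and $p>1$. A *solution* means a nonnegative classical solution of
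$$Hu+u^p=0. \tag{1}$$
We study solutions outside a closed set $\Sigma$. The main example is $\Sigma=\bigcup_t M_t\times\{t\}$, where the $M_t$ are compact $m$-dimensional submanifolds. Put $N=n-m$, $d(x,t)=\operatorname{dist}(x,M_t)$ and
$$q=\frac p{p-1},\qquad \alpha=\frac2{p-1},\qquad p_*=\frac N{N-2}\quad(p_*=\infty\text{ if }N=2).$$
For $p<p_*$ let $L=(\alpha(\alpha+2-N))^{1/(p-1)}$. Let $\Phi$ be the fundamental solution of $-\Delta$ in $\mathbb R^N$. Thus $\Phi(r)=c_Nr^{2-N}$ for $N\ge3$, and $\Phi(r)=\frac1{2\pi}\log\frac1r$ for $N=2$.

### Previous results

Takahashi and Yamamoto [14, Theorems 2.2 and 2.6] treat smooth motions with $N\ge3$. They prove that $\Sigma$ is removable for $p\ge p_*$. For $p<p_*$, and initial data within a bounded distance of explicit profiles, they construct solutions with $d^{N-2}u\to c$ and with $d^\alpha u\to L$, uniformly in time. Each is unique among solutions with that behaviour. This extends work of Véron [16] on fixed points, Grillot [8] on fixed submanifolds, and Takahashi–Yanagida [15] on moving points.

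Remarks 2.9 and 2.10 of [14] leave open the case $N=2$, the measure driving the weak solutions, and their limit as $c\to\infty$. The introduction of [14] notes that the classification is incomplete even for the stationary equation.

For general singular sets, Baras and Pierre [2] characterized removable sets and admissible measure data. Marcus and Véron [11] proved that the *maximal* stationary solution outside a compact set is $\sigma$-moderate, that is, an increasing limit of solutions with finite measure data. Nguyen and Véron [13] gave Wiener-type conditions for the existence of large solutions in noncylindrical domains.

Complete classifications for all $p$ are known for singularities on the boundary of a smooth domain in the elliptic case (Dynkin–Kuznetsov [6], Mselati [12], Dynkin [5], Marcus–Véron [10], Marcus [9]). They are also known for singularities on the initial hyperplane (Gkikas–Véron [7]). I know of no such classification for a moving singular set.

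### Traces

Let $\Gamma$ be the heat kernel, extended by $0$ for $t\le0$. Let $R\nu=(e^{-t}\Gamma)*\nu$, with adjoint $R^*$. Let $W=W^{2,1}_q(X)$ be the space of $\varphi$ with $\varphi,\partial_t\varphi,\nabla\varphi,D^2\varphi\in L^q$, where $\nabla$ and $D^2$ act in $x$. Define
$$\operatorname{Cap}(E)=\inf\{\|f\|_q^q: f\ge0,\ R^*f\ge1\text{ on }E\}.$$
This is equivalent to the capacity used in [2, 14]. "Quasi-everywhere" (q.e.) means outside a set of capacity zero. We represent $\varphi\in W$ by $R^*(H^*+1)\varphi$, which is defined q.e. A nonnegative Borel measure is *diffuse* if it vanishes on sets of capacity zero.

A **trace** is a pair $(S,\mu)$ with the following properties:

- $S\subset X$ is a Borel set, taken modulo capacity zero, and $\mu$ is a diffuse measure with $\mu(S)=0$.
- There is $\rho\in W$ with $0\le\rho\le1$, $S=\{\rho=0\}$ and $\int\rho\,d\mu<\infty$.

For example, any closed set together with any diffuse Radon measure on its complement is a trace. A pair is *carried by* $Z$ if $\operatorname{Cap}(S\setminus Z)=\mu(X\setminus Z)=0$. For $0\le\varphi\in W$ put
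$$\langle S,\mu;\varphi\rangle=\begin{cases}\int\varphi\,d\mu&\text{if }\varphi=0\text{ q.e. on }S,\\ +\infty&\text{otherwise.}\end{cases}$$

Our test functions form the set $\mathcal C$ of bounded nonnegative $\varphi\in W$ for which
$$J(\varphi)=\int_{\{\varphi>0\}}\varphi^{1-q}|H^*\varphi|^q,\qquad I(\varphi)=\int_{\{\varphi>0\}}\varphi^{1-2q}|\nabla\varphi|^{2q}$$
are finite. For measurable $u:X\to[0,\infty]$ and $\varphi\in\mathcal C$ set
$$T_u(\varphi)=\int_{\{\varphi>0\}}(u^p\varphi+uH^*\varphi),$$
the integrand being $+\infty$ where $u=\infty$. By Young's inequality this is well defined, and
$$\tfrac12\int u^p\varphi-CJ(\varphi)\le T_u(\varphi)\le\tfrac32\int u^p\varphi+CJ(\varphi). \tag{2}$$

Let $\mathcal U$ be the set of measurable $u:X\to[0,\infty]$, modulo equality a.e., such that
$$H(u\wedge k)+(u\wedge k)^p\ge0\quad\text{in }\mathcal D'(X)\text{ for all }k>0.$$
As usual, $\Sigma$ is *polar* if locally there is a lower semicontinuous integrable $h\ge0$ with $Hh\ge0$ and $h=\infty$ on $\Sigma$.

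### New results

**Theorem 1 (classification).** *Let $p>1$.*

(a) *The relation*
$$T_u(\varphi)=\langle S,\mu;\varphi\rangle\quad\text{for all }\varphi\in\mathcal C \tag{3}$$
*is a bijection between $\mathcal U$ and the set of traces.*

(b) *Let $D=X$ or $D=\{t>0\}$, and let $\Sigma\subset D$ be relatively closed and polar. Then (3) is a bijection between all solutions in $D\setminus\Sigma$, extended by zero, and all traces carried by $\Sigma\cup\partial D$.*

(c) *Every solution in (b) is $\sigma$-moderate. It is the increasing limit of functions $u_k\in L^p(X)$ with $Hu_k+u_k^p=\nu_k$, where the $\nu_k$ are increasing finite measures carried by $\Sigma\cup\partial D$.*

(d) *The same statements hold for $-\Delta u+u^p=0$ with $D=X=\mathbb R^n$, $n\ge3$, on taking $H=H^*=-\Delta$, $W=W^{2,q}$ and $R=R^*=(1-\Delta)^{-1}$.*

Nothing is assumed about the solution near $\Sigma$, at $t=0$ or at infinity. Part (d) classifies the stationary solutions outside a submanifold of $\mathbb R^n$ of codimension at least two.

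For pointwise results we use the following hypothesis.

**(G)** $M_t=F_t(M)$ for $t\in\mathbb R$, where $M$ is a compact $C^1$ manifold without boundary, $m\ge0$ and $N\ge2$. Each $F_t$ is a $C^1$ embedding, and $F$ and $D_xF$ are jointly continuous. Moreover $\sup_M|F_t-F_s|=o(|t-s|^{1/2})$ as $|t-s|\to0$, locally uniformly in time.

A motion given on a closed time interval is extended by freezing it, so (G) includes the setting of [14]. Under (G), $\Sigma$ is polar (Lemma 9). Let $d\sigma=d\mathcal H^m|_{M_t}\,dt$. Write $\|(x,t)\|=\max(|x|,|t|^{1/2})$, with balls $B_r(z)$. We say that $y\to z\in\Sigma$ *nontangentially* if $\|y-z\|=O(d(y))$.

**Theorem 2 (only two types occur).** *Assume (G) and $1<p<p_*$. Let $v$ be any solution in $D\setminus\Sigma$, with $D\subset X$ open. At $\sigma$-a.e. $z\in\Sigma\cap D$, one of the following nontangential limits holds:*
$$\text{(W)}\quad v/\Phi(d)\to c(z)\in[0,\infty),\qquad\qquad\text{(S)}\quad d^\alpha v\to L.$$
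*If $D$ is as in Theorem 1(b) and $v$ has trace $(S,\mu)$, then (S) holds $\sigma$-a.e. on $S$, and (W) holds $\sigma$-a.e. off $S$ with $c=d\mu/d\sigma$.*

Now let $u_0\ge0$ be **any** continuous function on $\mathbb R^n\setminus M_0$. A *solution with data $u_0$* is a solution in $\{t>0\}\setminus\Sigma$ that extends continuously to $(\mathbb R^n\setminus M_0)\times\{0\}$ with values $u_0$.

**Theorem 3 (the initial value problem).** *Assume (G) and $1<p<p_*$. Limits as $d\to0$ below are locally uniform in $t>0$.*

(a) *For each $c\in[0,\infty)$ there is a smallest solution $u_c$ with data $u_0$ and $u_c/\Phi(d)\to c$. It satisfies $Hu_c+u_c^p=c\sigma$ in $\mathcal D'(\{t>0\})$. If $u_0=O(\Phi(d))$ near $M_0$, then $u_c$ is the unique such solution that is $O(\Phi(d))$ near $M_0\times\{0\}$.*

(b) *As $c\to\infty$, $u_c$ increases to the largest solution $u_\infty$ with data $u_0$, and $d^\alpha u_\infty\to L$.*

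(c) *$u_\infty$ is the only solution $u$ with data $u_0$ for which $u/\Phi(d)$ is nontangentially unbounded at $\sigma$-a.e. point of $\Sigma\cap\{t>0\}$.*

In particular, the solutions of [14, Theorem 2.6] are $u_{c/c_N}$ and $u_\infty$. Their limits are uniform on $[0,\infty)$ because of the additional hypotheses in [14]. For arbitrary data, uniformity up to $t=0$ is false.

### Method and credit

We test (1) with a solution of its adjoint linearization. The weighted inequality of Lemma 5 shows that this test function is admissible.

The potential $pu^{p-1}$ underlies the fine trace of [6]. The functional $J$ appears in the duality method of Baras and Pierre [3]. Powers of Sobolev functions are used as test functions in [2, 7, 10, 11]. Step 1 of Lemma 5 uses the integral Bernstein method of P.-L. Lions; see [4]. The inequality $h_k^l\le g_k$ in Section 4 is an iteration inequality of Grigor'yan–Verbitsky type.

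## 2. Preliminaries

Fix an integer $l\ge2q$. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

The operator $H^*+1:W\to L^q$ is an isomorphism with inverse $R^*$. A finite measure $\nu\ge0$ has *finite energy* if $R\nu\in L^p$. Equivalently, it defines a continuous linear form on $W$. Such measures are diffuse. We use the following standard facts; see [1, §§2.3, 2.5, 3.3, 6.1–6.2].

**(C1)** The capacity is outer regular and countably subadditive. A Borel set of positive capacity carries a nonzero compactly supported measure of finite energy. A convergent sequence in $W$ has a subsequence converging uniformly outside open sets of arbitrarily small capacity, hence q.e. Since $C_c^\infty$ is dense, each $\varphi\in W$, restricted to the complements of such open sets, is continuous and vanishes at infinity.

Quasi-every point is a Lebesgue point of $\varphi$ for the balls $B_r$. This follows by density from $\mathcal MR^*f\le R^*\mathcal Mf$, where $\mathcal M$ is the parabolic maximal operator. In particular, relations between elements of $W$ that hold a.e. hold q.e.

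**(C2)** Let $A=W\cap L^\infty$. *Bounded convergence* means convergence in $W$ with a uniform $L^\infty$ bound. The inequality $\|\nabla\varphi\|_{2q}^2\le C\|\varphi\|_\infty\|\varphi\|_W$ shows that $A$ is stable under products and under composition with smooth functions vanishing at $0$. These operations preserve bounded convergence, and each element of $A$ is a bounded limit of functions in $C_c^\infty$. The derivatives $\partial_t\varphi,\nabla\varphi,D^2\varphi$ vanish a.e. on every level set of $\varphi\in W$. By the chain rule, if $0\le\zeta\in A$ then $\zeta^l\in\mathcal C$ and
$$J(\zeta^l)+I(\zeta^l)\le C(\|\zeta\|_\infty)\|\zeta\|_W^q. \tag{4}$$

**(C3)** If $\operatorname{Cap}(E_i)\to0$, there are $\eta_i\to0$ in $W$ with $0\le\eta_i\le1$ and $\eta_i=1$ q.e. on $E_i$. One takes $\eta_i=\chi(2R^*f_i)$ and uses Maz'ya's inequality $\int v^{-q}|\nabla v|^{2q}\le C\int|D^2v|^q$ for $v\ge0$.

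The next lemma is in [2]. The argument goes back to Feyel and de La Pradelle.

**Lemma 4.** *A $\sigma$-finite diffuse measure $\mu$ is a countable sum of measures of finite energy.*

*Proof.* We may assume $0<\mu(X)<\infty$. The functional $\varphi\mapsto\int\varphi_+\,d\mu$ on $W$ is sublinear. It is lower semicontinuous by (C1) and Fatou's lemma. By Hahn–Banach it dominates a nonzero continuous linear form, and this form is a measure of finite energy below $\mu$.

Subtract such a measure having at least half the supremal mass, and repeat. The final remainder dominates no nonzero measure of finite energy, so it is zero. ∎

We also need three elementary tools.

**Kato's inequality.** If $w,f\in L^1_{\rm loc}$ and $Hw\ge f$, then $H(w\wedge k)\ge f1_{\{w<k\}}$.

**(P) Extension across polar sets.** *Let $\Sigma$ be relatively closed and polar in an open set $O$. Let $w,f\in L^1_{\rm loc}(O)$, with $f\ge0$ and $w$ locally bounded below. If $Hw\ge-f$ in $O\setminus\Sigma$, then $Hw\ge-f$ in $O$.*

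Indeed, take $h$ from the definition of polarity. The function $(w+\varepsilon h)\wedge k$ is constant near $\Sigma$, and it satisfies the inequality off $\Sigma$ by Kato's inequality. Let $k\to\infty$ and then $\varepsilon\to0$.

**The Keller–Osserman bound.** In a Euclidean ball $\{|z-z_0|<r\}\subset X$, the function
$$\Psi=K(r^2-|z-z_0|^2)^{-\alpha}$$
is a supersolution of (1) for large $K$. By comparison and scaling, a solution in $B_r(z)$ satisfies $u(z)\le Cr^{-\alpha}$. Hence the solutions in a given open set form a compact family under locally uniform convergence.

Finally, $\mathcal U$ is closed under a.e. convergence. By (2) and dominated convergence,
$$u_k\uparrow u\quad\Longrightarrow\quad T_{u_k}(\varphi)\to T_u(\varphi)\quad(\varphi\in\mathcal C). \tag{5}$$

## 3. A weighted gradient inequality

**Lemma 5.** *Let $0\le\varphi\in L^1(X)$ satisfy $H^*\varphi=a\varphi$ in distributions, with $\int(a_-^q+a_+^l)\varphi<\infty$. Then*
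$$I(\varphi)\le C\int(1+a_-^q+a_+^l)\varphi .$$

*Proof.* Note that $\nabla\varphi=\nabla R^*((1+a)\varphi)\in L^1$.

*Step 1.* We first prove that, whenever the right side is finite,
$$\int_{\{\varphi>0\}}\varphi^{1-2l}|\nabla\varphi|^{2l}\le C\int|a|^l\varphi. \tag{6}$$
Convolve $\varphi$ with the approximate identity generated by $\exp(-\sqrt{1+|z|^2})$. By Hölder's inequality this does not increase the right side, and Fatou's lemma applies to the left side. We may therefore assume that $\varphi=e^h$ is smooth and that all derivatives of $h$ of positive order are bounded. This justifies the integrations by parts below.

Put $w=|\nabla h|^2$, $\mathcal L=H^*-2\nabla h\cdot\nabla$, and
$$Y=\int\varphi w^l,\qquad K=\int\varphi w^{l-2}|D^2h|^2.$$
Then $Y=-\int\varphi\operatorname{div}(w^{l-1}\nabla h)\le C\sqrt{YK}$, so $Y\le CK$.

From $H^*h=a+w$ we get $\mathcal Lw=2\nabla h\cdot\nabla a-2|D^2h|^2$. Also
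$$0=\int H^*(\varphi w^{l-1})=\int\varphi\,(aw^{l-1}+\mathcal Lw^{l-1})\le\int\varphi\,\big(aw^{l-1}+(l-1)w^{l-2}\mathcal Lw\big).$$
Integrating the term containing $\nabla a$ by parts gives
$$K\le C\int\varphi|a|\big(w^{l-1}+w^{l-2}|D^2h|\big)\le C\Big(\int\varphi a^2w^{l-2}\Big)^{1/2}(Y+K)^{1/2}.$$
Thus $Y\le C\int\varphi a^2w^{l-2}\le C(\int|a|^l\varphi)^{2/l}Y^{1-2/l}$, which proves (6).

*Step 2.* For $\lambda\ge1$ put
$$b=(a_--\lambda)_+\varphi,\qquad e=(H^*+\lambda)^{-1}b\ge0,\qquad\psi=\varphi+e,\qquad a_\lambda=\max(a,-\lambda).$$
The explicit resolvent kernel gives $\|e\|_1=\lambda^{-1}\|b\|_1$ and $\|\nabla e\|_1\le C\lambda^{-1/2}\|b\|_1$.

We have $H^*\psi=a_\lambda\varphi-\lambda e=\tilde a\psi$, where $\tilde a$ is a convex combination of $a_\lambda$ and $-\lambda$. By convexity, $|\tilde a|^l\psi\le|a_\lambda|^l\varphi+\lambda^le$. Applying (6) to $\psi$ gives
$$\int(|\nabla\psi|-\sqrt\lambda\,\psi)_+\le\lambda^{\frac12-l}\int_{\{\psi>0\}}\psi^{1-2l}|\nabla\psi|^{2l}\le C\lambda^{\frac12-l}\int|a_\lambda|^l\varphi+C\lambda^{-\frac12}\|b\|_1 .$$
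Since
$$(|\nabla\varphi|-\sqrt\lambda\,\varphi)_+\le(|\nabla\psi|-\sqrt\lambda\,\psi)_++|\nabla e|+\sqrt\lambda\,e,$$
we obtain
$$\int_{\{|\nabla\varphi|>2\sqrt\lambda\varphi\}}\varphi\le C\int\Big[\lambda^{-l}\big(a_+^l+(a_-\wedge\lambda)^l\big)+\lambda^{-1}(a_--\lambda)_+\Big]\varphi .$$
Multiply by $\lambda^{q-1}$ and integrate over $\lambda\ge1$. The left side becomes $q^{-1}\int\varphi\,\big((|\nabla\varphi|/2\varphi)^{2q}-1\big)_+$. Because $1<q<l$, the right side is at most $C\int(a_+^l+a_-^q)\varphi$. ∎

## 4. The comparison principle

**Proposition 6.** *Let $u\in\mathcal U$ and let $v:X\to[0,\infty]$ be measurable. If $T_v\le T_u$ on $\mathcal C$, then $v\le u$ a.e.*

*Proof.* Suppose not. Choose a bounded set $E\subset\{u<v\}$ of positive measure on which $u$ is bounded. For $0<\varepsilon\le1$ put
$$u_k=u\wedge k,\qquad V_k=pu_k^{p-1}+\varepsilon,\qquad V=pu^{p-1}+\varepsilon.$$
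Constants $C$ in this proof are independent of $k$ and $\varepsilon$.

*Step 1: approximate test functions.* The operator $G_k=(H^*+V_k)^{-1}$ is given by a Neumann series about the constant potential $\sup V_k$. It is positive, has norm at most $1/\varepsilon$ on every $L^s$, and decreases when the potential increases. Set
$$h_k=G_k1_E,\qquad f_k=l\,1_Eh_k^{l-1},\qquad g_k=G_kf_k.$$
The backward heat potential of $1_E$ is bounded, so $h_k,f_k,g_k\le C$. Also $\varepsilon\int(h_k+g_k)\le C$. The functions $h_k,g_k$ belong to $A$ and decrease in $k$. By the chain rule,
$$(H^*+V_k)h_k^l=f_k-(l-1)V_kh_k^l-l(l-1)h_k^{l-2}|\nabla h_k|^2\le f_k.$$
Hence $h_k^l\le g_k$.

Since $g_k,\nabla g_k,H^*g_k\in L^1$, we may test $Hu_k+u_k^p\ge0$ with $g_k$. This gives
$$(p-1)\int u_k^pg_k\le\int u_kf_k\le C.$$
Consequently $\int V_k^qg_k\le C$. The same estimates hold for $h_k$. For fixed $\varepsilon$, both sequences are therefore bounded in $W$.

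*Step 2: the limit is admissible.* Let $h,g\in A\cap L^1$ be the limits, and put $f=l\,1_Eh^{l-1}$. Then
$$h^l\le g,\qquad\int u^pg\le C,\qquad\varepsilon\int g\le C.$$
Weak and a.e. limits agree, so a.e. on $\{u<\infty\}$ we have
$$H^*h+Vh=1_E,\qquad H^*g+Vg=f.$$
Since $H^*h=0$ a.e. on $\{h=0\}$, it follows that $h>0$, and hence $f>0$, a.e. on $E$.

We have $u<\infty$ a.e. on $\{g>0\}$. Thus $H^*g=ag$, with $a=f/g-V$ on $\{g>0\}$ and $a=0$ elsewhere. Moreover
$$a_-^qg\le V^qg\in L^1,\qquad a_+^lg\le l^l1_E,$$
the second bound because $f^l\le l^l1_Eg^{l-1}$. Hence $J(g)<\infty$, and Lemma 5 gives $I(g)<\infty$. So $g\in\mathcal C$.

*Step 3: conclusion.* We have $T_v(g)\le T_u(g)<\infty$, so $\int v^pg<\infty$ by (2). Subtracting,
$$\int\big[v^p-u^p-pu^{p-1}(v-u)\big]g+\int_E(v-u)f\le\varepsilon\int vg\le C\varepsilon^{1/p}\Big(\int v^pg\Big)^{1/p}.$$
The bracket is nonnegative and is also at least $\frac12v^p-Cu^p$. This yields first $\int v^pg\le C$, and then
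$$\int_E(v-u)f\le C\varepsilon^{1/p}.$$
But $f$ is positive a.e. on $E$ and increases as $\varepsilon\downarrow0$. This is a contradiction. ∎

## 5. Proof of Theorem 1

**Proposition 7.** *Every $u\in\mathcal U$ satisfies (3) for exactly one trace.*

*Proof. Step 1: the set.* Let
$$\mathcal I=\Big\{\zeta\in W:0\le\zeta\le1,\ \int u^p\zeta<\infty\Big\}.$$
Choose a sequence $(\zeta_j)$ dense in $\mathcal I$ for the norm of $W$. Choose $c_j>0$ so small that $\rho=\sum c_j\zeta_j\in\mathcal I$, and put $S=\{\rho=0\}$. By (C1), every element of $\mathcal I$ vanishes q.e. on $S$. So, by (2), $T_u(\varphi)=\infty$ whenever $\varphi\in\mathcal C$ does not vanish q.e. on $S$.

*Step 2: the measure.* Put $\psi_j=\chi(2^j\rho)$, so that $\psi_i\psi_j=\psi_j$ for $i>j$. Since $u\in L^p(\{\rho>2^{-j}\})$, the linear form
$$\Lambda_j(\zeta)=\int_{\{\rho>2^{-j}\}}\big(u^p\psi_j\zeta+uH^*(\psi_j\zeta)\big),\qquad\zeta\in A,$$
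is continuous under bounded convergence.

It is nonnegative for $0\le\zeta\in C_c^\infty$: test the inequality for $u\wedge k$ with $\psi_j\zeta$ and let $k\to\infty$. So on $C_c^\infty$ it is a Radon measure $\mu_j$. Testing with dilates of a fixed cutoff shows that $\mu_j$ is finite.

If $K$ is compact and has capacity zero, then outer regularity, (C3) and mollification give nonnegative functions in $C_c^\infty$ that equal $1$ on $K$ and converge boundedly to $0$. Hence $\mu_j$ is diffuse. By bounded approximation, $\Lambda_j(\zeta)=\int\zeta\,d\mu_j$ for all $\zeta\in A$.

It follows that $\mu_j=\psi_j\mu_i$ for $i>j$. Thus $\mu_j$ increases to a diffuse measure $\mu$ with $\mu(S)=0$ and
$$\Lambda_j(\zeta)=\int\psi_j\zeta\,d\mu\qquad(\zeta\in A). \tag{7}$$
The function $\sum c_j'\psi_j$, with $c'_j>0$ small, shows that $(S,\mu)$ is a trace. By (7), the identity
$$T_u(\varphi)=\int\varphi\,d\mu \tag{8}$$
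holds for every $\varphi\in\mathcal C$ that vanishes on $\{\rho\le\delta\}$ for some $\delta>0$.

*Step 3: a limit principle.* We claim that (8) passes from $\varphi_i\in\mathcal C$ to $\varphi\in\mathcal C$ provided
$$\varphi_i\le\varphi,\qquad\varphi_i\to\varphi\text{ q.e.},\qquad H^*\varphi_i\to H^*\varphi\text{ a.e.},\qquad\sup_iJ(\varphi_i)<\infty.$$
The right sides of (8) converge by Fatou's lemma and $\varphi_i\le\varphi$. If $\int u^p\varphi=\infty$, the left sides tend to $\infty=T_u(\varphi)$ by (2).

Otherwise $u\varphi^{1/p}\in L^p$. The sequence $\varphi^{-1/p}H^*\varphi_i$ is bounded in $L^q(\{\varphi>0\})$ and converges a.e., so it converges weakly. Again $T_u(\varphi_i)\to T_u(\varphi)$.

*Step 4: general test functions.* Let $\varphi\in\mathcal C$ vanish q.e. on $S$. For $\varepsilon>0$ put
$$\varphi_\varepsilon=\varphi\,\chi(\varphi/\varepsilon)^l=\zeta^l,\qquad\zeta=\varphi^{1/l}\chi(\varphi/\varepsilon)\in A.$$

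The sets $E_i=\{\varphi\ge\varepsilon,\ \rho\le1/i\}$ have capacity tending to zero. To see this, choose an open set $O$ of small capacity, containing $\{\varphi>0,\rho=0\}$, outside which $\varphi$ and $\rho$ are continuous and vanish at infinity. The compact sets $E_i\setminus O$ decrease to the empty set, so $E_i\subset O$ for large $i$.

Take $\eta_i$ from (C3). The functions $(\zeta(1-\eta_i))^l$ vanish on $\{\rho\le1/i\}$, so they satisfy (8). By (4), a subsequence satisfies the hypotheses of Step 3. Hence (8) holds for $\varphi_\varepsilon$.

Finally,
$$|H^*\varphi_\varepsilon|\le C\chi(\varphi/\varepsilon)^{l-2}\big(|H^*\varphi|+|\nabla\varphi|^2/\varphi\big),$$
so $J(\varphi_\varepsilon)\le C(J(\varphi)+I(\varphi))$. Step 3, with $\varepsilon\to0$, gives (8) for $\varphi$. This proves (3).

*Step 5: uniqueness.* Suppose that two traces $(S,\mu)$ and $(S',\mu')$ give the same functional. Let $\rho,\rho'$ now be as in the definition of a trace. Testing with $\rho^l$ and $\rho'^l$ gives $S=S'$. Testing with $\rho^l\zeta^l$, $0\le\zeta\in C_c^\infty$, gives $\rho^l\mu=\rho^l\mu'$. Hence $\mu=\mu'$. ∎

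We record a local consequence. By (2), $u\in\mathcal U$ belongs to $L^p_{\rm loc}(O)$ if and only if $T_u(\zeta^l)<\infty$ for all $0\le\zeta\in C_c^\infty(O)$. In that case $Hu+u^p$ is a nonnegative Radon measure in $O$, determined by these numbers. Thus $\operatorname{Cap}(S\cap O)=0$ and $Hu+u^p=\mu$ in $O$. For open $B\Subset O$ we then have
$$u=\Gamma*(1_B\mu)-\Gamma*(1_Bu^p)+\text{a caloric function}\quad\text{in }B. \tag{9}$$

**Finite-energy data.** Let $\nu$ have finite energy, and let $f_j$ be its mollifications. Monotone iteration between $0$ and $(H+1/j)^{-1}f_j$ gives bounded $v_j\ge0$ with
$$Hv_j+v_j/j+v_j^p=f_j.$$
Integration gives $\int(v_j/j+v_j^p)=\nu(X)$. Also $(H+1)v_j\le f_j+1$, so $v_j\le1+Rf_j$.

Thus $Hv_j$ is bounded in $L^1$, $(v_j)$ is precompact in $L^1_{\rm loc}$, and $(v_j^p)$ is locally uniformly integrable. A limit $u_\nu\ge0$ satisfies
$$Hu_\nu+u_\nu^p=\nu,\qquad\int u_\nu^p\le\nu(X),\qquad u_\nu\le1+R\nu.$$
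It vanishes for $t<0$ if $\nu$ is carried by $\{t\ge0\}$.

Any nonnegative $L^p$ solution $u$ of this equation lies in $\mathcal U$ by Kato's inequality. It satisfies $T_u(\varphi)=\int\varphi\,d\nu$ by bounded approximation. By Proposition 6, $u_\nu$ is therefore unique and increases with $\nu$. The same compactness argument and uniqueness give the following stability property.

**(St)** *If $\nu_i\to\nu$ vaguely with bounded masses, and $R\nu_i$ is bounded in $L^s$ for some $s>p$, then $u_{\nu_i}\to u_\nu$ in $L^1_{\rm loc}$.*

**Proposition 8.** *Let $S$ be Borel, and let $\mu$ be $\sigma$-finite and diffuse. Then (3) holds for some $u\in\mathcal U$ of the form $u=\lim u_{\nu_k}$, with $\nu_k$ increasing. If $(S,\mu)$ is carried by a closed set $Z$, then so are the $\nu_k$, and $u$ is a solution off $Z$. If $Z\subset\{t\ge0\}$, then $u=0$ for $t<0$.*

*Proof.* Let $\mathcal N$ be the family of finite-energy measures $\nu$ with $\nu|_{X\setminus S}\le\mu$. It is stable under maxima. By (C1) and Lemma 4,
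$$\sup_{\nu\in\mathcal N}\int\varphi\,d\nu=\langle S,\mu;\varphi\rangle\qquad(\varphi\in\mathcal C).$$
Choose increasing $\nu_k\in\mathcal N$ such that $u_{\nu_k}$ increases to the essential supremum $u$ of $\{u_\nu:\nu\in\mathcal N\}$. For each $\nu\in\mathcal N$ we also have $u_{\nu_k\vee\nu}\uparrow u$. By (5), $T_u(\varphi)=\lim_k\int\varphi\,d(\nu_k\vee\nu)$, and (3) follows.

Every $\nu\in\mathcal N$ is carried by $Z$. Off $Z$, the function $u_\nu$ is nonnegative and subcaloric, hence locally bounded, hence a classical solution. The Keller–Osserman bound shows that $u$ is also a solution there. The last assertion follows from the same property of the $u_\nu$. ∎

*Proof of Theorem 1.* Propositions 6–8 give (a).

Let $u$ be a solution in $D\setminus\Sigma$. By Kato's inequality and (P), each $u\wedge k$ is a supersolution in $D$. If $D=\{t>0\}$, test with $\zeta\chi(t/\varepsilon)$, where $0\le\zeta\in C_c^\infty(X)$. Since $H^*(\zeta\chi(t/\varepsilon))\le\chi(t/\varepsilon)H^*\zeta$, the extension by zero is a supersolution in $X$. So $u\in\mathcal U$ in both cases.

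Its trace is carried by $Z=\Sigma\cup\partial D$, because $T_u(\zeta^l)=0$ for $0\le\zeta\in C_c^\infty(X\setminus Z)$. Proposition 8 gives the converse, and together with uniqueness it gives (c).

For (d), Sections 2–5 apply with the time variable deleted and $\Gamma$ replaced by the Newtonian kernel. The resolvent bounds in Lemma 5 are the same. The potential of $1_E$ in Proposition 6 is bounded because $n\ge3$. ∎

**Remark (rough motions).** Theorem 1 applies if $F_t$ is merely Lipschitz on $M$ and $\gamma$-Hölder in $t$, locally uniformly, with $1/N<\gamma\le1/2$. Self-intersections are allowed. Indeed, a bounded part of $\Sigma$ is covered by $O(r^{-m-1/\gamma})$ balls $B_r(z_i)$. Put mass $r^n$ at each point $z_i-(0,2r^2)$ and sum over dyadic $r\le1$. The resulting measure is finite, and its heat potential is infinite on that part of $\Sigma$.

## 6. Moving submanifolds: proof of Theorem 2

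Assume (G) and $1<p<p_*$ from now on. Constants are uniform on bounded time intervals.

The $M_t$ are locally $C^1$ graphs, uniformly in $t$, and they move by $o(r)$ in time $r^2$. So near $\Sigma$ the function $d$ is comparable to the parabolic distance to $\Sigma$. Also $\mathcal H^m(M_t\cap B(x,r))\le Cr^m$. For $z\in\Sigma$ and small $s\le r$,
$$\sigma(B_r(z))\asymp r^{m+2},\qquad|B_r(z)\cap\{d<s\}|\le Cs^Nr^{m+2}. \tag{10}$$
The first estimate also holds for the later half of $B_r(z)$.

Let $\Sigma\ni z_i\to z$ and $r_i\to0$. *Rescaling* means the substitution $(x,t)\mapsto z_i+(r_ix,r_i^2t)$. The rescaled submanifolds converge locally in $C^1$ to the tangent plane $\Pi$ at $z$, locally uniformly in the rescaled time. Put $P=\Pi\times\mathbb R$. The distance functions of the rescaled submanifolds converge locally uniformly to that of $P$, denoted $d_P$. Their measures $\sigma_i$ converge vaguely to Lebesgue measure $\sigma_P$ on $P$.

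**Lemma 9.** (a) *Let $U=\Gamma*(\sigma|_{\{t>t_0\}})$. Then $U/\Phi(d)\to1$ as $d\to0$, locally uniformly in $t>t_0$, and $U=\infty$ on $\Sigma\cap\{t>t_0\}$. In particular $\Sigma$ is polar.*

(b) *For $0\le\zeta\in C_c(X)$ and $1\le s<p_*$, the potentials $R(\zeta\sigma)$ and $R(\zeta\sigma_i)$ are bounded in $L^s$, uniformly over rescalings. In particular $\sigma$ is diffuse.*

*Proof.* (a) Write $U(x,t)=\int_0^{t-t_0}k(\tau)\,d\tau$, where
$$k(\tau)=\int_{M_{t-\tau}}\Gamma(x-\xi,\tau)\,d\mathcal H^m(\xi).$$
The volume bound gives $\tau^{N/2}k(\tau)\le Ce^{-d^2/(C\tau)}$. This bound and rescaling by $\sqrt\tau$ show that
$$\tau^{N/2}k(\tau)-(4\pi)^{-N/2}e^{-d^2/(4\tau)}\to0\quad\text{as }\tau\to0,$$
uniformly in $x$ and locally uniformly in $t$. Given $\varepsilon>0$, the difference is therefore at most $\varepsilon e^{-d^2/(C'\tau)}$ in absolute value for small $\tau$. Integrate, using
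$$\int_0^1(4\pi\tau)^{-N/2}e^{-d^2/(4\tau)}\,d\tau\sim\Phi(d)\quad(d\to0).$$
For $d=0$ the integral diverges.

(b) Let $\lambda$ be a measure on $\mathbb R^n$ with mass at most $C$ and $\lambda(B(x,r))\le Cr^m$. Interpolation between $L^1$ and $L^\infty$ gives
$$\|\Gamma(\cdot,\tau)*\lambda\|_s\le C\tau^{-\frac N2(1-\frac1s)}.$$
This is integrable at $0$ when $s<p_*$. Apply it to the time slices and integrate against $e^{-\tau}d\tau$. ∎

**Lemma 10.** *Let $u\in\mathcal U$ have trace $(S,\mu)$. Suppose that near $z\in\Sigma$ we have $u=v+O(1)$, with $v$ a solution off $\Sigma$. Let $\Sigma\ni z_i\to z$ and $r_i\to0$ satisfy*
$$\sigma(B_{Kr_i}(z_i)\setminus S)=o(r_i^{m+2})\quad\text{for every }K.$$
*Then $v_i=r_i^\alpha v(z_i+(r_ix,r_i^2t))$ converges to $Ld_P^{-\alpha}$, locally uniformly off $P$.*

*Proof.* By the Keller–Osserman bound, it suffices to identify a subsequential limit $v_*$, which is a solution in $X\setminus P$. The function $\Phi(d_P)$ shows that $P$ is polar. By Theorem 1 and Proposition 6, the solution $\overline w$ with trace $(P,0)$ is the largest solution in $X\setminus P$. So $v_*\le\overline w$.

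By Proposition 6, $u\ge u_\nu$ for every finite-energy $\nu$ carried by $S$. This property is invariant under rescaling. For $0\le\zeta\in C_c(X)$, apply it to $\nu_i=\zeta1_{S_i}\sigma_i$, where $S_i$ is the rescaled set $S$. The hypothesis gives $\nu_i\to\zeta\sigma_P$. Lemma 9(b) and (St) yield
$$v_*\ge\underline w:=\sup_\zeta u_{\zeta\sigma_P}.$$

Both $\underline w$ and $\overline w$ are nonzero solutions off $P$. Both are invariant under translations along $P$, rotations about $P$, and the scaling of (1). So each is a positive multiple of $d_P^{-\alpha}$, and (1) forces the multiple to be $L$. ∎

*Proof of Theorem 2.* If $D$ is as in Theorem 1(b), put $u=v$. Otherwise work in a Euclidean ball $B\Subset D$, and put $u=v+\Psi$ in $B$ and $u=\infty$ outside $B$. Then $u\in\mathcal U$ by Kato's inequality and (P). In both cases $u=v+O(1)$ locally. Let $S,\mu,\rho,\psi_j$ be as in Steps 1 and 2 of Proposition 7.

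By (10), the differentiation theorem for measures holds with respect to $\sigma$ and the balls $B_r$. Lemma 10 gives (S) at every $\sigma$-density point of $S$. It remains to prove (W) $\sigma$-a.e. on $\{\rho>2^{1-j}\}$, for each fixed $j$.

*Step 1: the equation for $\psi u$.* Put $\psi=\psi_{j+1}$. Identity (7) says that
$$H(\psi u)=\psi\mu-f_1-\operatorname{div}f_2,\qquad f_1=u^p\psi+uH^*\psi,\quad f_2=2u\nabla\psi. \tag{11}$$
The function
$$\omega=u^p1_{\{\rho>2^{-j-1}\}}+|H^*\psi|^q+|\nabla\psi|^{2q}+|\nabla\psi_j|^{2q}+|\partial_t\psi_j|^q$$
is integrable, and $|f_1|\le C\omega$. The measure $\omega\,dx\,dt$ is singular with respect to $\sigma$, and $\sigma$ is diffuse. Hence $\sigma$-a.e. $z\in\{\rho>2^{1-j}\}$ is a Lebesgue point of $\rho$ and satisfies
$$|\psi\mu-c\sigma|(B_r)+\int_{B_r}\omega=o(r^{m+2}), \tag{12}$$
where $c=\frac{d\mu}{d\sigma}(z)$ and $B_r=B_r(z)$. Fix such a point.

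*Step 2: the divergence term.* The function $\eta=(1-\psi_j)^2$ equals $1$ on $\{\psi\ne1\}$. It vanishes on a set of Lebesgue density one at $z$. For small $r$, Poincaré's inequality gives
$$\int_{B_r}\eta^q\le C\int_{B_r}\big(r^q|\nabla\eta|^q+r^{2q}|\partial_t\eta|^q\big).$$
Since $|\nabla\eta|=2\eta^{1/2}|\nabla\psi_j|$, Young's inequality yields
$$|B_r\cap\{\psi\ne1\}|\le\int_{B_r}\eta^q\le Cr^{2q}\int_{B_r}\omega.$$
The function $f_2$ vanishes a.e. on $\{\psi=1\}$. Hölder's inequality with exponents $p,2q,2q$ therefore gives
$$\int_{B_r}|f_2|\le Cr\int_{B_r}\omega=o(r^{m+3}). \tag{13}$$

*Step 3: convergence in the mean.* Take $U$ from Lemma 9, with $t_0$ earlier than the time of $z$. In a fixed small ball $B'$ about $z$, (11) shows that $\psi u-cU$ differs by a caloric function from
$$\Gamma*\big(1_{B'}(\psi\mu-c\sigma-f_1)\big)-\nabla\Gamma*(1_{B'}f_2).$$
We have $\Gamma(y)\le C\|y\|^{-n}$ and $|\nabla\Gamma(y)|\le C\|y\|^{-n-1}$. For $0<\kappa<n+2$, the average of $\|\cdot-y\|^{-\kappa}$ over $B_r$ is at most $C(r+\|y-z\|)^{-\kappa}$. Summing (12) and (13) over dyadic annuli, we get
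$$\frac1{|B_r|}\int_{B_r}|\psi u-cU|\le C+\sum_{r\le s\le1,\ s\text{ dyadic}}o(s^{2-N})=o(\Phi(r)).$$

*Step 4: pointwise convergence.* The set $\{\psi=1\}$ has density one at $z$. By Step 3 and Lemma 9(a), the functions
$$\tilde v_r(x,t)=v(z+(rx,r^2t))/\Phi(r)$$
converge locally in measure to $c\,d_P^{2-N}$. On compact subsets of $X\setminus P$, they are nonnegative solutions of $H\tilde v_r+V_r\tilde v_r=0$. Here $V_r$ is the rescaling of $r^2v^{p-1}$, which is uniformly bounded by the Keller–Osserman bound.

Harnack's inequality and the convergence in measure show that $(\tilde v_r)$ is locally bounded off $P$. By interior estimates it is equicontinuous there, so it converges locally uniformly. This is (W). ∎

## 7. Proof of Theorem 3

Put $\Sigma_+=\Sigma\cap\{t\ge0\}$ and $\sigma_+=\sigma|_{\Sigma_+}$.

**Lemma 11.** *If $\varphi\in W$ vanishes $\sigma_+$-a.e., then it vanishes q.e. on $\Sigma_+$.*

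*Proof.* For $z$ in a compact subset of $\Sigma_+$ and small $r$, let $\sigma_{z,r}$ be $\sigma_+|_{B_r(z)}$ normalized to have mass one. Let $\phi\in W$ and $f=|(H^*+1)\phi|$, so that $|\phi|\le R^*f$. Put
$$f_r(y)=\Big(|B_{5r}|^{-1}\int_{B_{5r}(y)}f^q\Big)^{1/q},$$
so that $\|f_r\|_q=\|f\|_q$. By Lemma 9(b), rescaled, and Hölder's inequality,
$$\int R^*(f1_{B_{4r}(z)})\,d\sigma_{z,r}\le Cr^2\Big(|B_{4r}|^{-1}\int_{B_{4r}(z)}f^q\Big)^{1/q}\le CR^*f_r(z).$$
The last step uses $R^*1_{B_r(z)}(z)\ge r^2/C$.

The potential of the rest of $f$ solves $(H^*+1)h=0$ in $B_{4r}(z)$. By Harnack's inequality it is at most $CR^*f(z-(0,4r^2))$ on $B_r(z)$.

Hence, for every finite-energy $\nu$ with compact support in $\Sigma_+$,
$$\iint|\phi|\,d\sigma_{z,r}\,d\nu(z)\le C\|R\nu\|_p\|\phi\|_W .$$
As $r\to0$, the left side tends to $\int|\phi|\,d\nu$ for $\phi\in C_c^\infty$. By density and the uniform bound, this holds for all $\phi\in W$. Thus $\int|\varphi|\,d\nu=0$ for every such $\nu$, and (C1) finishes the proof. ∎

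**Construction.** Let $\mu_0=u_0\,dx\otimes\delta_{t=0}$. This measure is $\sigma$-finite. It is diffuse, because bounded compactly supported initial densities have finite energy. Proposition 8 gives $u_c\in\mathcal U$ with
$$T_{u_c}(\varphi)=\int\varphi\,d(\mu_0+c\sigma_+).$$
By Proposition 6, $u_c$ increases to a limit $u_\infty$. By (5) and Lemma 11, the trace of $u_\infty$ is $(\Sigma_+,\mu_0)$. All these functions are solutions in $\{t>0\}\setminus\Sigma$ and vanish for $t<0$.

They take the data $u_0$. Indeed, near a point of $(\mathbb R^n\setminus M_0)\times\{0\}$, formula (9) first shows that each of them is bounded. It then shows that its difference from $\Gamma*(1_B\mu_0)$ is continuous across $t=0$. That difference vanishes for $t<0$.

**Proof of (b) and (c).** Let $y_i\notin\Sigma$ tend to a point of $\Sigma\cap\{t>0\}$. Apply Lemma 10 to $u_\infty$, with $r_i=d(y_i)$ and $z_i$ a nearest point of $\Sigma$ in the same time slice. This gives $d^\alpha u_\infty\to L$.

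Any solution $u$ with data $u_0$ satisfies $Hu+u^p=\mu_0$ off $\Sigma_+$. Its trace therefore has $S\subset\Sigma_+$, and $\mu=\mu_0$ off $\Sigma_+$. So $T_u\le T_{u_\infty}$, and $u\le u_\infty$ by Proposition 6. This proves (b).

The solution $u_\infty$ satisfies the condition in (c), because $d^{-\alpha}/\Phi(d)\to\infty$. If $u$ satisfies it, Theorem 2 gives $\sigma_+(\Sigma\setminus S)=0$. Since $S$ is the zero set of an element of $W$, Lemma 11 gives $S=\Sigma_+$. So $u$ and $u_\infty$ have the same trace, and $u=u_\infty$.

**Proof of (a).** Take $U$ from Lemma 9 with $t_0=-1$. By the local consequence of Proposition 7, $Hu_c+u_c^p=c\sigma$ in $\{t>0\}$. By (9), $u_c\le cU+C$ locally there.

Since $p<p_*$, there is $\theta\in(0,1)$ with $\Phi(d)^p\le Cd^{\theta-N}$ near $\Sigma$. By (10),
$$\int_{B_r(y)}d^{\theta-N}\le Cr^{n+2}(r+d(y))^{\theta-N}.$$
Let $B\Subset\{t>0\}$ be a small ball centred on $\Sigma$. Summing over dyadic $r$ gives, for $y\in B$,
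$$\Gamma*(1_Bu_c^p)(y)\le C\big(1+d(y)^{2+\theta-N}\big)=o(\Phi(d(y))).$$
Now (9) and Lemma 9(a) give $u_c/\Phi(d)\to c$.

Let $u$ be any solution with data $u_0$ and this limit, and let $(S,\mu)$ be its trace. Then $u\in L^p_{\rm loc}(\{t>0\})$. Apply (P) to $u-(c-\varepsilon)U$ and to $(c+\varepsilon)U-u$, which are locally bounded below. This gives
$$(c-\varepsilon)\sigma\le\mu\le(c+\varepsilon)\sigma\quad\text{on }\Sigma\cap\{t>0\}.$$
Thus $\mu=\mu_0+c\sigma_+$ off $M_0\times\{0\}$. Hence $T_u\ge T_{u_c}$, and $u\ge u_c$.

Finally, suppose that $u_0=O(\Phi(d))$ near $M_0$, so that $u_0\le CU(\cdot,0)$ there. For $t>0$ we have $U=e^{t\Delta}U(\cdot,0)+\Gamma*\sigma_+$. So (9) gives $u_c\le CU+C=O(\Phi(d))$ near $M_0\times\{0\}$.

If $u$ obeys such a bound too, then $u\in L^p_{\rm loc}(X)$ and $\operatorname{Cap}(S)=0$. Choose smooth cutoffs $0\le\zeta_r\le1$ equal to $1$ on $M_0\times\{0\}$, supported within parabolic distance $r$ of it, with $|H^*\zeta_r|\le Cr^{-2}$. Then
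$$\mu(M_0\times\{0\})\le\int u^p\zeta_r+C\sup_{0<t<r^2}\int_{\{d(\cdot,t)<Cr\}}\Phi(d)\,dx\longrightarrow0\quad(r\to0).$$
So $T_u=T_{u_c}$, and $u=u_c$. ∎
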